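\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst,geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of existence, non-degeneracy and local uniqueness of multi-peak solutions to the fractional Schr\"odinger equation with nearly critical exponent in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
{\bf Abstract:} We study the problem
\[
(-\Delta)^su+V(x)u=u^{p_s-\epsilon},\qquad u>0\quad\text{in }\R^N,
\]
where $0<s<1$, $N>4s$, $p_s=\frac{N+2s}{N-2s}$ and $V$ is a bounded nonnegative $C^1$ function. Guo, Li, Liu and Yang constructed solutions that concentrate, as $\epsilon\to0^+$, at $k$ stable critical points of $V$. For non-degenerate critical points, $s>\frac12$ and $N\ge6s$, they showed that these solutions are non-degenerate and locally unique. We give a short proof of all three results, the last two in the larger range $0<s<1$, $N>4s+1$. It rests on one compactness lemma and one Pohozaev identity for the Riesz potential. It needs no harmonic extension, no energy expansion and no rate of convergence for the error term.
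\end{minipage}
\end{center}

\section{Introduction and main results}

\subsection{Motivation and known results}

This paper deals with the nearly critical problem
\begin{equation}\label{eq:main}
(-\Delta)^su+V(x)u=u^{p_s-\epsilon},\qquad u>0\quad\text{in }\R^N.
\end{equation}
Here $0<s<1$, $N>4s$, $p_s=\frac{N+2s}{N-2s}$, the parameter $\epsilon>0$ is small, and $(-\Delta)^s$ is the operator with Fourier symbol $|\cdot|^{2s}$. The standing assumption on the potential is
\[
V\in C^1(\R^N)\cap L^\infty(\R^N),\qquad V\ge0 .
\]
Thus $V$ may vanish on large sets, and $\nabla V$ may be unbounded.

For $s=1$, solutions blowing up at stable critical points of $V$ were found by Micheletti and Pistoia \cite{MP} when $N\ge7$ and $\|V\|_{L^{N/2}}$ is small. Cao, Liu and Luo \cite{CLL} removed the smallness condition and covered $N\ge5$. Liu, Tian, Xie and Yang \cite{LTXY} then proved local uniqueness and computed the Morse index for $N\ge6$.

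For $0<s<1$, Cassani and Wang \cite{CaW} described the blow-up of the ground states of \eqref{eq:main}. Multi-peak solutions were obtained by Guo, Li, Liu and Yang \cite{GLLY}, who also proved non-degeneracy and local uniqueness when $s>\frac12$ and $N\ge6s$. To our knowledge, theirs is the only proof of these results. It starts from truncated bubbles, estimates their fractional Laplacians and their energy, and derives a rate for the error term. It then uses local Pohozaev identities for the Caffarelli--Silvestre extension \cite{CS}, as in \cite{GLN}, which call for gradient estimates on half-spheres in $\R^{N+1}_+$. The extension is also used in the recent work \cite{DFGX} on the subcritical semiclassical problem. Our aim is to prove the theorems of \cite{GLLY} without these steps.

\subsection{Problem setup and main results}

Let $D^s(\R^N)$ be the completion of $C_c^\infty(\R^N)$ for the norm $\|(-\Delta)^{s/2}u\|_{L^2}$, and let $H^s_V(\R^N)$ be the Hilbert space of those $u\in D^s(\R^N)$ with $\int Vu^2<\infty$. By a solution of \eqref{eq:main} we mean a continuous weak solution in $H_V^s(\R^N)$. We write
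\[
p=p_s,\qquad q=p-\epsilon,\qquad a=\frac{N-2s}{2},\qquad
U_{\mu,\xi}(x)=\gamma_{s,N}\Big(\frac{\mu}{1+\mu^2|x-\xi|^2}\Big)^{a},
\]
where $\gamma_{s,N}>0$ is chosen so that $(-\Delta)^sU_{\mu,\xi}=U_{\mu,\xi}^p$. We abbreviate $U_\mu=U_{\mu,0}$.

Let $\xi_1^*,\dots,\xi_k^*$ be distinct points. Fix $\delta>0$ with $|\xi_i^*-\xi_j^*|\ge10\delta$ for $i\ne j$, and a smooth function $0\le\eta\le1$ that equals $1$ on $B_\delta(0)$ and vanishes outside $B_{2\delta}(0)$. Fix also $\sigma\in(0,a)$; this includes the values allowed in \cite{GLLY}. Solutions $u_\epsilon$, given for $\epsilon\to0$ (possibly along a sequence), form a \emph{family of $k$-peak solutions} if
\begin{equation}\label{eq:form}
\begin{gathered}
u_\epsilon=\sum_{i=1}^k\eta(\cdot-\xi_i^\epsilon)\,U_{\lambda_i^\epsilon,\xi_i^\epsilon}+\phi_\epsilon,\\
C^{-1}\le\epsilon^{\frac1{2s}}\lambda_i^\epsilon\le C,\qquad \xi_i^\epsilon\to\xi_i^*,\qquad\|\phi_\epsilon\|_*\to0,
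\end{gathered}
\end{equation}
where
\[
\|\phi\|_*=\sup_{x\in\R^N}\bigg(\sum_{i=1}^k\frac{(\lambda_i^\epsilon)^{a}}{(1+\lambda_i^\epsilon|x-\xi_i^\epsilon|)^{a+\sigma}}\bigg)^{-1}|\phi(x)|.
\]
The choice of $\eta$ plays no role, because the part of a bubble that is cut off has norm $O((\lambda_i^\epsilon)^{\sigma-a})$.

A critical point of $V$ is \emph{stable} if it has arbitrarily small open neighbourhoods $\Omega$ such that $\nabla V\neq0$ on $\partial\Omega$ and $\deg(\nabla V,\Omega,0)\ne0$. For an isolated critical point this means, by Hopf's theorem, that the zero of $\nabla V$ survives every uniformly small continuous perturbation. That is the property used in \cite{GLLY}. Finally, set
\[
\kappa=\frac{s(p+1)^2\int_{\R^N}U_1^2}{N\int_{\R^N}U_1^{p+1}}.
\]

The first theorem is the existence result of \cite{GLLY}.

\begin{theorem}\label{th:ex}
Let $0<s<1$ and $N>4s$, and let $\xi_1^*,\dots,\xi_k^*$ be distinct stable critical points of $V$ with $V(\xi_i^*)>0$. Then there is $\epsilon_0>0$ such that \eqref{eq:main} has a family of $k$-peak solutions $u_\epsilon$, $0<\epsilon<\epsilon_0$. It satisfies $\epsilon(\lambda_i^\epsilon)^{2s}\to\kappa V(\xi_i^*)$ for each $i$.
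\end{theorem}

A solution $u_\epsilon$ is \emph{non-degenerate} if $\omega=0$ is the only weak solution of
\begin{equation}\label{eq:lin}
(-\Delta)^s\omega+V(x)\omega=q\,u_\epsilon^{q-1}\omega,\qquad\omega\in H_V^s(\R^N).
\end{equation}

\begin{theorem}\label{th:nd}
Let $0<s<1$ and $N>4s+1$. Let $\xi_1^*,\dots,\xi_k^*$ be distinct critical points of $V$ with $V(\xi_i^*)>0$, and suppose that $\nabla V$ is differentiable at $\xi_i^*$ with invertible derivative $H_i$. Then, in every family of $k$-peak solutions, $u_\epsilon$ is non-degenerate for small $\epsilon$.
\end{theorem}

\begin{theorem}\label{th:un}
Under the hypotheses of Theorem \ref{th:nd}, any two families $u_\epsilon^{(1)}$, $u_\epsilon^{(2)}$ of $k$-peak solutions coincide for small $\epsilon$.
\end{theorem}

\begin{remark}
If $s>\frac12$ and $N\ge6s$, then $N>4s+1$. So Theorems \ref{th:nd} and \ref{th:un} contain Theorems 1.2 and 1.3 of \cite{GLLY}, where $V$ is moreover required to be $C^2$ near the points $\xi_i^*$. We do not treat non-degeneracy or uniqueness for $4s<N\le4s+1$.
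\end{remark}

\subsection{The strategy of the proof}

After rescaling, we take the right-hand side of the equation as the unknown and solve $f=(Gf)_+^q$, where $G$ is the Green operator of the linear part. Since $G$ is dominated by the Riesz potential, the bubbles need no truncation. In the weighted space that we use, convergence reduces to locally uniform convergence near the $k$ peaks.

The main step is to test the equation with a localized dilation or translation and to symmetrize the Riesz kernel. The new kernel vanishes when both variables are near the peak. As a result, after division by $\epsilon$, the whole nonlocal contribution is $O(\epsilon^{(N-4s)/2s})$ for \emph{every} bounded $f$ (Lemma \ref{lem:local}). All the reduced equations therefore follow from dominated convergence, and it does not matter how fast the error term tends to zero. The derivative of the same functional gives non-degeneracy, and Rolle's theorem applied to it gives uniqueness.

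Several ideas come from earlier work. The reduction in weighted sup norms goes back to \cite{DFM,WY}. Solving the reduced problem by local Pohozaev identities is the method of Peng, Wang and Yan \cite{PWY}, which is also followed in \cite{CLL,GLLY}. Such identities were applied to local uniqueness in \cite{CLiL,DLY} and to non-degeneracy in \cite{GMPY}. Jin, Li and Xiong \cite{JLX} used a Pohozaev identity for the Riesz integral equation in place of the extension, and our kernel $K_X$ is a Riesz-potential counterpart of the deformation kernel of Djitte, Fall and Weth \cite{DFW}. Apart from textbook facts, we quote only the non-degeneracy of the bubble \cite{DPS} and the H\"older estimates of \cite{Si}. No result of \cite{GLLY} is used.

Section 2 introduces the Green operator and the compactness lemma. The reduction is carried out in Section 3. Theorems \ref{th:ex}, \ref{th:nd} and \ref{th:un} are proved in Sections 4, 5 and 6. Appendix A proves the identity for the Riesz kernel, and Appendix B records two standard estimates. Integrals with no domain are over $\R^N$.

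\section{Preliminaries}

We note that $N>4s$ is equivalent to $2a>2s$ and also to $4a>N$. We always assume $2a\epsilon\le s$, so that $2a(q-1)\ge3s$.

Let $\Gamma(y)=C_{N,s}|y|^{-2a}$ be the fundamental solution of $(-\Delta)^s$, and let $Ih=\Gamma*h$. Then $U_\mu=I(U_\mu^p)$. The functions
\[
Z_{\mu,0}=y\cdot\nabla U_\mu+aU_\mu,\qquad Z_{\mu,l}=\partial_lU_\mu\quad(1\le l\le N)
\]
satisfy $Z=I(pU_\mu^{p-1}Z)$. We denote their span by $\mathcal Z_\mu$. D\'avila, del Pino and Sire \cite{DPS} proved that
\begin{equation}\label{eq:DPS}
\text{every bounded solution of }(-\Delta)^s\psi=pU_\mu^{p-1}\psi\text{ in }\R^N\text{ lies in }\mathcal Z_\mu .
\end{equation}

Put $\lambda=\epsilon^{-\frac1{2s}}$ and $\alpha=\frac{2s}{q-1}$. The substitution $u(x)=\lambda^\alpha v(\lambda x)$ turns \eqref{eq:main} into
\begin{equation}\label{eq:v}
(-\Delta)^sv+V_\epsilon v=v^q,\qquad V_\epsilon(y)=\epsilon V(y/\lambda).
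\end{equation}
Since $\alpha=a+O(\epsilon)$, we have $\lambda^{\alpha-a}\to1$.

The parameters of the problem are numbers $\mu_i$ in a fixed compact subset of $(0,\infty)$ and points $\xi_i$ with $|\xi_i-\xi_i^*|\le\delta$. Constants $C$ do not depend on them or on $\epsilon$. Limits are taken along sequences $\epsilon\to0$ on which the parameters converge. We keep the same letters for the limits and often drop the index $\epsilon$. By compactness, a limit that holds along a subsequence of every such sequence holds uniformly in the parameters. Set
\[
z_i=\lambda\xi_i,\qquad\rho(y)=1+\min_i|y-z_i| .
\]
We say that a sequence of functions $g$ \emph{has the profiles} $g^1,\dots,g^k$ if $g(z_i+\cdot)\to g^i$ locally uniformly for each $i$. Treating $\{\rho\le R\}$ and $\{\rho>R\}$ separately, we see that
\begin{equation}\label{eq:princ}
\text{if }|g|\le C\rho^{-\beta}\text{ and }g\text{ has zero profiles, then }\sup\rho^{\beta'}|g|\to0\text{ for all }\beta'<\beta .
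\end{equation}
If $\lambda_i^\epsilon=\lambda\mu_i$ and $\xi_i^\epsilon=\xi_i$, the norm $\|\phi_\epsilon\|_*$ in \eqref{eq:form} is comparable to
\begin{equation}\label{eq:star}
\sup_{y\in\R^N}\ \rho(y)^{a+\sigma}\Big|\lambda^{\alpha-a}v(y)-\sum_{i=1}^k\eta\Big(\frac{y-z_i}{\lambda}\Big)U_{\mu_i}(y-z_i)\Big|.
\end{equation}

Let $E$ be the Banach space of continuous functions $f$ with
\[
\|f\|=\sup\rho^{N+\frac s2}|f|<\infty .
\]
For $f\in L^{\frac{2N}{N+2s}}(\R^N)$, and in particular for $f\in E$, the Sobolev inequality and the Riesz representation theorem give a unique weak solution $v=Gf\in H^s_{V_\epsilon}(\R^N)$ of $(-\Delta)^sv+V_\epsilon v=f$.

\begin{lemma}\label{lem:G}
If $f\ge0$, then $0\le Gf\le If$. Moreover:
\begin{itemize}
\item[$(i)$] For $f\in E$ we have $|Gf|\le C\|f\|\rho^{-2a}$, $\ Gf=I(f-V_\epsilon Gf)$ and $\|Gf\|_{C^s(\R^N)}\le C\|f\|$.
\item[$(ii)$] If $\|f\|\le C$ and $f$ has the profiles $f^i$, then $Gf$ has the profiles $If^i$.
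\item[$(iii)$] If $b$ is continuous and $|b|\le C\rho^{-3s}$, then $|bGf|\le C\|f\|\rho^{-N-s}$, and $bG$ is compact on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\ge0$ and $v=Gf$. Testing with the negative part of $v$ gives $v\ge0$. Next, $(-\Delta)^s(v-If)=-V_\epsilon v$. The function $(v-If)_+$ lies between $0$ and $v$, so it is an admissible test function, and we get $v\le If$.

Hence $|Gf|\le I|f|$ in general, and Lemma \ref{lem:riesz} gives the first bound in $(i)$. For $\varphi\in C_c^\infty$, the function $I\varphi$ belongs to $D^s\cap L^2$ because $4a>N$. Testing with it gives $\int\varphi\, Gf=\int(f-V_\epsilon Gf)I\varphi$, which is the identity in $(i)$. The H\"older bound now follows from Lemma \ref{lem:reg}.

For $(ii)$, note that $|Gf-If|\le C\epsilon I(\rho^{-2a})\le C\epsilon$. If $|y|\le R/2$, the exterior of $B_R(z_i)$ contributes at most $CR^{-2a}\|f\|_{L^1}\le CR^{-2a}$ to $If(z_i+y)$, while $f(z_i+\cdot)\to f^i$ uniformly on $B_R(0)$. Let $\epsilon\to0$ and then $R\to\infty$.

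Finally, $(iii)$ follows from $(i)$ and the Arzel\`a--Ascoli theorem, since $N+s>N+\frac s2$.
\end{proof}

In particular,
\begin{equation}\label{eq:pow}
|Gf|^{q-1}\le C\rho^{-3s}\quad\text{and}\quad|Gf|^q\le C\rho^{-N-s}\qquad\text{on bounded subsets of }E .
\end{equation}

Fix $\chi\in C_c^\infty(B_1(0))$ with $\chi\ge0$ and $\chi\not\equiv0$. For $c=(c_{i,l})\in\R^{k(N+1)}$ put
\[
\zeta_{i,l}=(\chi Z_{\mu_i,l})(\cdot-z_i),\qquad c\cdot\zeta=\sum_{i=1}^k\sum_{l=0}^Nc_{i,l}\zeta_{i,l}.
\]
The $Z_{\mu,l}$ are real analytic and linearly independent. Hence the Gram matrix $\big(\int\chi Z_{\mu,l}Z_{\mu,m}\big)_{l,m}$ is invertible. The next lemma is used in the proofs of all three theorems.

\begin{lemma}\label{lem:comp}
Let $b$ be continuous, satisfy $|b|\le C\rho^{-3s}$ and have the profiles $pU_{\mu_i}^{p-1}$. Suppose that
\[
\|g\|+|c|=1,\qquad\|g-bGg-c\cdot\zeta\|\to0 .
\]
Then, along a subsequence, $Gg$ has profiles $\psi_i\in\mathcal Z_{\mu_i}$ which are not all zero, and $g$ has the profiles $pU_{\mu_i}^{p-1}\psi_i$.
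\end{lemma}

\begin{proof}
By Lemma \ref{lem:G}$(i)$ we may assume that $Gg$ has bounded profiles $\psi_i$ and that $c\to\bar c$. Then $g$ has the profiles
\[
g^i=pU_{\mu_i}^{p-1}\psi_i+\sum_l\bar c_{i,l}\,\chi Z_{\mu_i,l},
\]
and $\psi_i=Ig^i$ by Lemma \ref{lem:G}$(ii)$. Multiply by $Z=Z_{\mu_i,m}$ and integrate. Since
\[
\int pU_{\mu_i}^{p-1}Z\,Ig^i=\int g^i\,I(pU_{\mu_i}^{p-1}Z)=\int g^iZ,
\]
we obtain $\sum_l\bar c_{i,l}\int\chi Z_{\mu_i,l}Z_{\mu_i,m}=0$ for all $m$. Thus $\bar c=0$, and $\psi_i\in\mathcal Z_{\mu_i}$ by \eqref{eq:DPS}. If all the $\psi_i$ were zero, then Lemma \ref{lem:G}$(iii)$ and \eqref{eq:princ} would give $\|bGg\|\to0$. This would force $\|g\|+|c|\to0$, which is impossible.
\end{proof}

\section{The Lyapunov--Schmidt reduction}

Let $\bar f=\sum_iU_{\mu_i}^p(\cdot-z_i)$. We solve the projected problem
\begin{equation}\label{eq:proj}
f=(Gf)_+^q+c\cdot\zeta,\qquad\int(f-\bar f)\zeta_{i,l}=0\quad\text{for all }i,l .
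\end{equation}

\begin{proposition}\label{prop:red}
For small $\epsilon$, problem \eqref{eq:proj} has a solution $(f,c)\in E\times\R^{k(N+1)}$ which depends continuously on $(\mu,\xi)$ and satisfies $\|f-\bar f\|+|c|\to0$ uniformly in $(\mu,\xi)$. In particular, $\|f\|\le C$ and $Gf$ has the profiles $U_{\mu_i}$.
\end{proposition}

\begin{proof}
We look for a zero of the map
\[
\mathcal F(f,c)=\Big(f-(Gf)_+^q-c\cdot\zeta,\ \Big(\int(f-\bar f)\zeta_{i,l}\Big)_{i,l}\Big)
\]
from $E\times\R^{k(N+1)}$ to itself.

\textbf{Step 1.} By Lemma \ref{lem:G}$(ii)$, $G\bar f$ has the profiles $U_{\mu_i}$. So $\bar f-(G\bar f)^q$ has zero profiles, and it is $O(\rho^{-N-s})$ by \eqref{eq:pow}. Hence $\mathcal F(\bar f,0)\to0$ by \eqref{eq:princ}.

\textbf{Step 2.} With $b=q(G\bar f)^{q-1}$, let
\[
L(g,c)=\Big(g-bGg-c\cdot\zeta,\ \Big(\int g\,\zeta_{i,l}\Big)_{i,l}\Big).
\]
We claim that $\|L(g,c)\|\ge C^{-1}(\|g\|+|c|)$ for small $\epsilon$. Otherwise Lemma \ref{lem:comp} produces $\psi_i\in\mathcal Z_{\mu_i}$, not all zero, such that $\int\chi U_{\mu_i}^{p-1}\psi_iZ_{\mu_i,l}=0$ for all $l$. Then $\int\chi U_{\mu_i}^{p-1}\psi_i^2=0$, so every $\psi_i$ vanishes, a contradiction. By Lemma \ref{lem:G}$(iii)$, $L$ is a compact perturbation of the identity. Therefore $L$ is invertible and $\|L^{-1}\|\le C$.

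\textbf{Step 3.} On bounded sets, $t\mapsto t_+^{q-1}$ is H\"older continuous with exponent $\theta=\min\{1,\frac{p-1}2\}$, uniformly in $\epsilon$. Taking $t=\rho^{2a}Gf$, we find that for bounded $f_1,f_2\in E$,
\[
\big|(Gf_1)_+^{q-1}-(Gf_2)_+^{q-1}\big|\le C\|f_1-f_2\|^\theta\rho^{-3s}.
\]
So $\mathcal F$ is $C^1$, and $\|\mathcal F'(f,c)-L\|\le C\|f-\bar f\|^\theta$ when $\|f-\bar f\|\le1$. Together with Steps 1 and 2, this shows that $\mathrm{Id}-L^{-1}\mathcal F$ is a $\frac12$-contraction of a small ball about $(\bar f,0)$, whose radius does not depend on $\epsilon$. Its fixed point lies within $2\|L^{-1}\mathcal F(\bar f,0)\|=o(1)$ of $(\bar f,0)$.

For fixed $\epsilon$, neither the set $E$ nor the operator $G$ depends on $(\mu,\xi)$, while $\bar f$, $\zeta_{i,l}$ and the norm of $E$ vary continuously. The continuity of $(f,c)$ thus follows from the implicit function theorem and from uniqueness in the ball.
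\end{proof}

\section{Existence of multi-peak solutions}

It remains to choose $(\mu,\xi)$ so that $c=0$. For a vector field $X\in C_c^\infty(\R^N;\R^N)$ define
\begin{gather*}
\Lambda_Xv=X\cdot\nabla v+\frac aN(\dv X)v,\\
K_X(x,y)=\big(X(x)-X(y)\big)\cdot\nabla\Gamma(x-y)+\frac aN\big(\dv X(x)+\dv X(y)\big)\Gamma(x-y).
\end{gather*}
For $f\in E$, with $v=Gf$ and $h=f-V_\epsilon v$, let
\begin{equation}\label{eq:P}
\begin{aligned}
P_X(f)={}&\int\frac{(\dv X)\,v_+^{q+1}}{(p+1)(q+1)}-\frac1\epsilon\int\Big(\frac12X\cdot\nabla V_\epsilon+\frac sNV_\epsilon\dv X\Big)v^2\\
&+\frac1{2\epsilon}\iint K_X(x,y)h(x)h(y)\,dx\,dy .
\end{aligned}
\end{equation}
This expression contains no derivative of $v$. It enters through the following Pohozaev identity.

\begin{lemma}\label{lem:poh}
If $f\in E$ and $v=Gf\in C^1(\R^N)$, then $\displaystyle\int(f-v_+^q)\,\Lambda_Xv=\epsilon P_X(f)$.
\end{lemma}

\begin{proof}
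Write $f-v_+^q=h+V_\epsilon v-v_+^q$. Since $v=Ih$, Lemma \ref{lem:kernel} gives
\[
\int h\,\Lambda_Xv=\frac12\iint K_X(x,y)h(x)h(y)\,dx\,dy .
\]
For the other two terms we integrate by parts, using $\frac aN=\frac1{p+1}=\frac12-\frac sN$:
\begin{gather*}
\int V_\epsilon v\,\Lambda_Xv=-\int\Big(\frac12X\cdot\nabla V_\epsilon+\frac sNV_\epsilon\dv X\Big)v^2,\\
-\int v_+^q\,\Lambda_Xv=\Big(\frac1{q+1}-\frac1{p+1}\Big)\int(\dv X)\,v_+^{q+1}.
\end{gather*}
As $p-q=\epsilon$, the three terms add up to $\epsilon P_X(f)$.
\end{proof}

We use the vector fields
\[
X_{i,0}(y)=\eta\Big(\frac{y-z_i}\lambda\Big)(y-z_i),\qquad X_{i,l}(y)=\lambda\,\eta\Big(\frac{y-z_i}\lambda\Big)e_l\quad(1\le l\le N),
\]
and write $P_{i,l}$, $\Lambda_{i,l}$ for the corresponding $P_X$, $\Lambda_X$. Let $B_i=B_{\delta\lambda}(z_i)$.

\begin{lemma}\label{lem:local}
For $f\in E$, $v=Gf$ and $1\le l\le N$,
\begin{align*}
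P_{i,0}(f)&=\int_{B_i}\bigg[\frac{N\,v_+^{q+1}}{(p+1)(q+1)}-\Big(sV\Big(\frac y\lambda\Big)+\frac{y-z_i}{2\lambda}\cdot\nabla V\Big(\frac y\lambda\Big)\Big)v^2\bigg]dy+R_{i,0}(f),\\
P_{i,l}(f)&=-\frac12\int_{B_i}\partial_lV\Big(\frac y\lambda\Big)v^2\,dy+R_{i,l}(f).
\end{align*}
The remainders are $C^1$ functionals on $E$. They and their derivatives are $O(\lambda^{4s-N})$ on bounded subsets of $E$.
\end{lemma}

\begin{proof}
Let $X$ be one of the fields attached to $z_i$, and let $S$ be the closed shell $\delta\lambda\le|y-z_i|\le2\delta\lambda$. The displayed integrals are the parts over $B_i$ of the first two terms of \eqref{eq:P}. On $S$ the coefficients of these two terms are bounded, and $|Gf|\le C\|f\|\lambda^{-2a}$. So the parts over $S$, and their derivatives in $f$, are $O(\lambda^{N-4a})=O(\lambda^{4s-N})$.

We turn to the double integral. Since $|DX|\le C$, we have $|K_X(x,y)|\le C\Gamma(x-y)$. The kernel is zero if both points lie outside $B_i\cup S$. It is also zero if both lie in $B_i$, because there $X$ is constant or equal to $y-z_i$, and $y\cdot\nabla\Gamma(y)=-2a\Gamma(y)$. Next,
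\[
|h|\le C\|f\|\,w,\qquad w=\rho^{-N-\frac s2}+\epsilon\rho^{-2a}.
\]
From $\epsilon=\lambda^{-2s}$ and Lemma \ref{lem:riesz} we get
\[
\int_{B_i\cup S}w\le C,\qquad Iw\le C\big(\rho^{-2a}+\epsilon\rho^{2s-2a}\big)\le C\lambda^{-2a}\quad\text{on }S .
\]
Fix $x_0\in\partial B_i\subset S$. If $x\in B_i$ and $y\notin B_i\cup S$, then $|x_0-y|\le3|x-y|$. Distinguishing whether or not one of the two points lies in $S$, we obtain
\[
\iint|K_X(x,y)|\,w(x)w(y)\,dx\,dy\le C\int_Sw\,Iw+C\,Iw(x_0)\int_{B_i}w\le C\lambda^{-2a}.
\]
Since $h$ is linear in $f$, the last term of \eqref{eq:P} is a quadratic form on $E$ of norm at most $C\epsilon^{-1}\lambda^{-2a}=C\lambda^{4s-N}$.
\end{proof}

Suppose that $\|f\|\le C$ and that $Gf$ has the profiles $U_{\mu_i}$. The integrands in Lemma \ref{lem:local} are bounded by $C(1+|y-z_i|)^{-4a}$, and $4a>N$. Moreover $\int U_\mu^{p+1}=\int U_1^{p+1}$ and $\int U_\mu^2=\mu^{-2s}\int U_1^2$. Dominated convergence therefore yields
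\begin{equation}\label{eq:limit}
P_{i,0}(f)\to A\big(1-\kappa V(\xi_i)\mu_i^{-2s}\big),\qquad P_{i,l}(f)\to-B\mu_i^{-2s}\partial_lV(\xi_i)\quad(1\le l\le N),
\end{equation}
with $A=\frac N{(p+1)^2}\int U_1^{p+1}$ and $B=\frac12\int U_1^2$. We set $\mu_i^*=(\kappa V(\xi_i^*))^{\frac1{2s}}$.

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $(f,c)$ be given by Proposition \ref{prop:red}, and let $v=Gf$. We consider the map $\mathcal P_\epsilon(\mu,\xi)=(P_{i,l}(f))_{i,l}$.

\textbf{Step 1.} \emph{The map $\mathcal P_\epsilon$ is continuous, and $c=0$ at its zeros.}
We have $v=I(v_+^q-V_\epsilon v+c\cdot\zeta)$, so $v\in C^1$ by Lemma \ref{lem:reg}. Lemma \ref{lem:poh} gives
\[
\epsilon P_{i,l}(f)=\sum_{m=0}^Nc_{i,m}\int\zeta_{i,m}\,\Lambda_{i,l}v .
\]
On the support of $\zeta_{i,m}$ we have $\Lambda_{i,0}v=(y-z_i)\cdot\nabla v+av$, and $\Lambda_{i,l}v=\lambda\partial_lv$ for $l\ge1$. Move the derivative onto $\zeta_{i,m}$. This shows first that $\mathcal P_\epsilon$ is continuous. It shows also that the matrix $\big(\int\zeta_{i,m}\Lambda_{i,l}v\big)_{l,m}$, once its rows $l\ge1$ are divided by $\lambda$, converges to the Gram matrix $\big(\int\chi Z_{\mu_i,l}Z_{\mu_i,m}\big)_{l,m}$. So it is invertible for small $\epsilon$, and the claim follows.

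\textbf{Step 2.} \emph{The map $\mathcal P_\epsilon$ has a zero.}
Let $0<r<\min\{\delta,\frac12\mu_1^*,\dots,\frac12\mu_k^*\}$. Choose $\Omega_i\subset B_r(\xi_i^*)$ as in the definition of stability, so small that $(\mu_i^*-r)^{2s}<\kappa V<(\mu_i^*+r)^{2s}$ on $\overline\Omega_i$. Put
\[
D=\prod_{i=1}^k\big((\mu_i^*-r,\mu_i^*+r)\times\Omega_i\big).
\]
By \eqref{eq:limit}, the following holds on $\overline D$ for small $\epsilon$. If $\mu_i=\mu_i^*\pm r$, then $P_{i,0}(f)$ has the sign of $\mu_i-\mu_i^*$. If $\xi_i\in\partial\Omega_i$, then $\sum_{l\ge1}P_{i,l}(f)\,\partial_lV(\xi_i)<0$. Hence the linear homotopy from $\mathcal P_\epsilon$ to $\big(\mu_i-\mu_i^*,-\nabla V(\xi_i)\big)_i$ has no zero on $\partial D$, and
\[
\deg(\mathcal P_\epsilon,D,0)=(-1)^{kN}\prod_{i=1}^k\deg(\nabla V,\Omega_i,0)\ne0 .
\]
Letting $r\to0$ slowly as $\epsilon\to0$, we obtain zeros with $\mu_i\to\mu_i^*$ and $\xi_i\to\xi_i^*$.

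\textbf{Step 3.} At such a zero $f=v_+^q\ge0$. Hence $v=Gf\ge0$ solves \eqref{eq:v} in $H^s_{V_\epsilon}(\R^N)$, and pointwise by Lemma \ref{lem:reg}. It does not vanish identically, since its profiles do not. At a point where $v=0$, the singular integral defining $(-\Delta)^sv$ would be negative, contradicting \eqref{eq:v}. So $v>0$.

Finally, the function inside the absolute value in \eqref{eq:star} is $O(\rho^{-2a})$ and has zero profiles. As $a+\sigma<2a$, \eqref{eq:princ} gives $\|\phi_\epsilon\|_*\to0$. Thus $u_\epsilon(x)=\lambda^\alpha v(\lambda x)$ satisfies \eqref{eq:form} with $\lambda_i^\epsilon=\lambda\mu_i$ and $\xi_i^\epsilon=\xi_i$, and $\epsilon(\lambda_i^\epsilon)^{2s}=\mu_i^{2s}\to\kappa V(\xi_i^*)$.
\end{proof}

\section{Non-degeneracy of multi-peak solutions}

In this section and the next we assume the hypotheses of Theorem \ref{th:nd}. The condition $N>4s+1$ means that $\lambda\cdot\lambda^{4s-N}\to0$ and that $(1+|y|)^{1-4a}$ is integrable. The condition on $V$ gives
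\begin{equation}\label{eq:taylor}
\nabla V(\xi_i^*+x)=H_ix+o(|x|)\ \text{ as }x\to0,\qquad|\nabla V(\xi_i^*+x)|\le C|x|\ \text{ for }|x|\le2\delta .
\end{equation}

\subsection{Improved estimates for multi-peak solutions}

\begin{lemma}\label{lem:impr}
Let $u_\epsilon$ be a family of $k$-peak solutions, let $v$ be the corresponding solution of \eqref{eq:v}, and let $f=v^q$. Take $z_i=\lambda\xi_i^*$. Then $\|f\|\le C$, the function $v=Gf$ is $C^1$ and has the profiles $U_{\mu_i^*}$, and $P_X(f)=0$ for every $X$.
\end{lemma}

\begin{proof}
We work first with $\xi_i=\xi_i^\epsilon$ and $\mu_i=\lambda_i^\epsilon/\lambda$. By \eqref{eq:star}, $v\le C\rho^{-a-\sigma}$ and $v$ has the profiles $U_{\mu_i}$. Since $(p-1)a=2s$, we have $v^{q-1}\le C\rho^{-2s-\tau}$ for small $\epsilon$, where $\tau>0$ is small and fixed. We may assume that $a-\sigma$ is not an integer multiple of $\tau$. Then $f\in L^{\frac{2N}{N+2s}}$, and
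\[
v=Gf\le C\,I(\rho^{-2s-\tau}v).
\]
By Lemma \ref{lem:riesz}, a bound $v\le C\rho^{-\beta}$ with $\beta+\tau\ne2a$ improves to $v\le C\rho^{-\min\{\beta+\tau,\,2a\}}$. Starting from $\beta=a+\sigma$, we reach $v\le C\rho^{-2a}$ in finitely many steps. Hence $\|f\|\le C$. Lemma \ref{lem:reg} gives $v\in C^1$, and Lemma \ref{lem:poh} gives $P_X(f)=0$. Now \eqref{eq:limit} shows that $\mu_i\to\mu_i^*$.

It remains to prove that $d=\lambda(\xi_i^\epsilon-\xi_i^*)\to0$. Once this is known, replacing $\xi_i^\epsilon$ by $\xi_i^*$ leaves the profiles unchanged and multiplies $\rho$ by a factor that tends to $1$ uniformly. By Lemma \ref{lem:local},
\[
\int_{|y|<\delta\lambda}\lambda\nabla V\Big(\xi_i^*+\frac{d+y}\lambda\Big)v(z_i+y)^2\,dy=O(\lambda^{4s+1-N})=o(1).
\]
Divide by $1+|d|$, and pass to a subsequence along which $\frac d{1+|d|}\to e$ and $\frac1{1+|d|}\to t$. By \eqref{eq:taylor} and dominated convergence, $\int H_i(e+ty)U_{\mu_i^*}^2\,dy=0$. As $U_{\mu_i^*}$ is even, $H_ie=0$. So $e=0$, that is, $d\to0$.
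\end{proof}

From now on $\xi_i=\xi_i^*$ and $\mu_i=\mu_i^*$.

\subsection{The linearized Pohozaev identities}

\begin{lemma}\label{lem:linP}
Let $\|g\|\le C$, and let $Gg$ have profiles $\psi_i\in\mathcal Z_{\mu_i^*}$. Suppose that for each pair $(i,l)$ there is a sequence $f\in E$, which may depend on the pair, such that $\|f\|\le C$, $Gf$ has the profiles $U_{\mu_1^*},\dots,U_{\mu_k^*}$, and $P_{i,l}'(f)g=0$. Then $\psi_1=\dots=\psi_k=0$.
\end{lemma}

\begin{proof}
Fix $i$, and write $U=U_{\mu_i^*}$ and $\psi_i=\sum_md_mZ_{\mu_i^*,m}$. Differentiate the formulas of Lemma \ref{lem:local} in the direction $g$, and multiply those with $l\ge1$ by $\lambda$. The remainders tend to zero. By \eqref{eq:taylor} and dominated convergence,
\[
\frac N{p+1}\int U^p\psi_i-2sV(\xi_i^*)\int U\psi_i=0,\qquad H_i\int y\,U\psi_i\,dy=0 .
\]
On the other hand, integration by parts and parity give
\[
\int U^p\psi_i=0,\qquad\int U\psi_i=-s\,d_0\int U^2,\qquad\int y_l\,U\psi_i\,dy=-\frac{d_l}2\int U^2 .
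\]
Since $V(\xi_i^*)>0$ and $H_i$ is invertible, all the $d_m$ vanish.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:nd}}

\begin{proof}[Proof of Theorem \ref{th:nd}]
Let $v$ and $f$ be as in Lemma \ref{lem:impr}, and let $b=qv^{q-1}$. We claim that $\mathrm{Id}-bG$ is injective on $E$ for small $\epsilon$. If not, there are functions $g=bGg$ with $\|g\|=1$ along a sequence $\epsilon\to0$. The function $\psi=Gg$ satisfies $\psi=I((b-V_\epsilon)\psi)$, and $b$ is $C^1$ because $v$ is positive and $C^1$. So $\psi\in C^1$ by Lemma \ref{lem:reg}. For fixed $\epsilon$ and $t\to0$, Lemma \ref{lem:poh} gives
\[
\epsilon P_{i,l}(f+tg)=\int\big(v^q+tqv^{q-1}\psi-(v+t\psi)_+^q\big)\,\Lambda_{i,l}(v+t\psi)=o(t).
\]
Thus $P_{i,l}'(f)g=0$ for all $i,l$. By Lemma \ref{lem:comp} with $c=0$, a subsequence of $\psi$ has profiles in $\mathcal Z_{\mu_i^*}$ that are not all zero. This contradicts Lemma \ref{lem:linP}, and the claim is proved.

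By the Fredholm alternative, $\mathrm{Id}-bG$ is onto. Given $\varphi\in C_c^\infty$, solve $g-bGg=\varphi$. Then $\psi=Gg\in H^s_{V_\epsilon}(\R^N)$ is a weak solution of
\[
(-\Delta)^s\psi+V_\epsilon\psi-b\psi=\varphi .
\]
If $\omega$ solves \eqref{eq:lin}, then $\tilde\omega=\omega(\cdot/\lambda)$ solves the same equation with right-hand side $0$. Testing each equation with the solution of the other gives $\int\tilde\omega\varphi=0$. Since $\varphi$ is arbitrary, $\omega=0$.
\end{proof}

\section{Local uniqueness of multi-peak solutions}

\begin{proof}[Proof of Theorem \ref{th:un}]
Suppose that $u_\epsilon^{(1)}\ne u_\epsilon^{(2)}$ along a sequence $\epsilon\to0$. Let $v^{(m)}$ and $f^{(m)}$, $m=1,2$, be as in Lemma \ref{lem:impr}, and set
\[
g=\frac{f^{(1)}-f^{(2)}}{\|f^{(1)}-f^{(2)}\|},\qquad b=q\int_0^1\big(tv^{(1)}+(1-t)v^{(2)}\big)^{q-1}dt .
\]
Then $g=bGg$, $\ |b|\le C\rho^{-3s}$, and $b$ has the profiles $pU_{\mu_i^*}^{p-1}$. By Lemma \ref{lem:comp}, a subsequence of $Gg$ has profiles $\psi_i\in\mathcal Z_{\mu_i^*}$ that are not all zero.

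For each pair $(i,l)$ we have $P_{i,l}(f^{(1)})=P_{i,l}(f^{(2)})=0$. By Rolle's theorem, $P_{i,l}'(f)g=0$ for some $f$ on the segment between $f^{(1)}$ and $f^{(2)}$. This $f$ is bounded in $E$, and $Gf$ has the profiles $U_{\mu_1^*},\dots,U_{\mu_k^*}$. Lemma \ref{lem:linP} now gives $\psi_i=0$ for all $i$, a contradiction.
\end{proof}

\appendix

\section{A Pohozaev identity for the Riesz potential}

\begin{lemma}\label{lem:kernel}
Let $h$ be continuous with $|h|\le C\rho^{-2a}$, and suppose that $v=Ih\in C^1(\R^N)$. Then for every $X\in C_c^\infty(\R^N;\R^N)$,
\[
\int h\,\Lambda_Xv=\frac12\iint K_X(x,y)h(x)h(y)\,dx\,dy .
\]
\end{lemma}

\begin{proof}
The term of $\Lambda_Xv$ containing $\dv X$ gives the second term of $K_X$, by the symmetry of $\Gamma$. For the other term, let $\varphi_t$ be a standard radial mollifier supported in $B_t(0)$. Put $\Gamma_t=\Gamma*\varphi_t$ and $v_t=\Gamma_t*h=v*\varphi_t$. Since $\nabla\Gamma_t$ is odd,
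\[
\int h\,X\cdot\nabla v_t=\frac12\iint\big(X(x)-X(y)\big)\cdot\nabla\Gamma_t(x-y)\,h(x)h(y)\,dx\,dy .
\]
Let $t\to0$. On the left, $\nabla v_t\to\nabla v$ locally uniformly. On the right, $\nabla\Gamma_t\to\nabla\Gamma$ away from $0$, and
\[
|\nabla\Gamma_t(y)|\le C\max\{|y|,t\}^{-2a-1}.
\]
So the integrand is at most $C\Gamma(x-y)|h(x)h(y)|$, and it vanishes unless $x$ or $y$ lies in the support of $X$. As $I|h|$ is bounded by Lemma \ref{lem:riesz}, dominated convergence applies.
\end{proof}

\section{Technical estimates}

Both lemmas of this appendix are standard.

\begin{lemma}\label{lem:riesz}
If $\beta>2s$ and $\beta\ne N$, then $I(\rho^{-\beta})\le C\rho^{2s-\min\{\beta,N\}}$, with $C$ independent of $z_1,\dots,z_k$.
\end{lemma}

\begin{proof}
Since $\rho^{-\beta}\le\sum_i(1+|y-z_i|)^{-\beta}$, it suffices to estimate $\int|x-y|^{-2a}(1+|y|)^{-\beta}dy$. This integral is bounded for $|x|\le1$. For $|x|\ge1$, the regions $|y-x|\le|x|/2$ and $|y|\ge2|x|$ each contribute at most $C|x|^{2s-\beta}$. The remaining region contributes at most
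\[
C|x|^{-2a}\int_{|y|\le2|x|}(1+|y|)^{-\beta}dy\le C|x|^{2s-\min\{\beta,N\}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reg}
Let $|h|\le M\rho^{-2a}$ and $v=Ih$. Then $\|v\|_{C^s(\R^N)}\le CM$. If moreover $h(y)=F(y,v(y))$ with $F$ locally Lipschitz, then $v\in C^1(\R^N)$ and $(-\Delta)^sv=h$ pointwise.
\end{lemma}

\begin{proof}
We use the following estimates of Silvestre \cite[Propositions 2.8 and 2.9]{Si}. Let $v$ and $(-\Delta)^sv$ be bounded on $\R^N$. Then
\[
\|v\|_{C^\theta}\le C\big(\|v\|_{L^\infty}+\|(-\Delta)^sv\|_{L^\infty}\big)\qquad\text{for }\theta<2s .
\]
If also $(-\Delta)^sv\in C^\beta(\R^N)$ with $0<\beta<1$, then $v\in C^\theta(\R^N)$ for $\theta<\min\{\beta+2s,2\}$.

The first estimate and Lemma \ref{lem:riesz} give the bound in $C^s$. For the second assertion, let $\varphi\in C_c^\infty$ equal $1$ on a given ball. In that ball $I((1-\varphi)h)$ is smooth. If $v\in C^\beta_{\rm loc}$ with $\beta<1$, then $\varphi h\in C^\beta$, so $I(\varphi h)\in C^\theta$ for $\theta<\min\{\beta+2s,2\}$. After finitely many steps $v\in C^\theta_{\rm loc}$ for some $\theta>\max\{1,2s\}$, which proves the claim.
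\end{proof}

\end{document}
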